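\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\New}{\textsf{new}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}_2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\title{Reconciling Unlabeled Graphs: Easy with Ports, Hard without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph reconciliation is the problem of transmitting a graph, up to isomorphism, to a receiver who holds a graph that differs from it by $d$ edits. The two parties share no vertex names. For $n$-vertex graphs, $\cO(d\log n)$ bits suffice if the receiver may spend $n^{\cO(d)}$ time. Polynomial-time protocols are known for random graphs and for shallow rooted forests [Mitzenmacher and Morgan, PODS 2018]. We show that, for graphs of bounded degree, efficient reconciliation depends on whether the edges at a vertex are distinguished by ports. With ports, we give a polynomial-time interactive protocol that uses $\cO(d\log^3 n)$ bits on every input, which is optimal up to polylogarithmic factors. It applies, in particular, to graphs embedded in surfaces of any genus. For rooted structures with one-way pointers, such as deterministic automata, we give a protocol that uses $\cO(d^2\log^6 n)$ bits. Without ports, we show that no polynomial-time protocol uses $(d\log n)^{\cO(1)}$ bits on graphs of maximum degree five, assuming that learning parity with low noise is hard. Under this assumption, a polynomial-time isomorphism test does not suffice for efficient reconciliation.
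\end{abstract}

\section{Introduction}

Let $G$ and $H$ be two graphs with at most $n$ vertices, held by Alice and Bob, respectively. Suppose that $d$ edits turn $H$ into a graph isomorphic to $G$. \emph{Graph reconciliation} asks for a protocol at the end of which Bob outputs a graph isomorphic to $G$~\cite{MM}. Neither party knows the edits or the correspondence between the two vertex sets. The aim is to use polynomial time and a number of bits that is close to $d$.

Many graphs come with \emph{ports}, which distinguish the edges at a vertex from one another. The pointers of a record have field names, the transitions of an automaton have letters, and a mesh is navigated by a fixed set of local moves. Ports are meaningful to both parties, whereas the identity of a vertex is often only a memory address. The following results are the closest to ours:

\begin{itemize}
\item Minsky et al.~\cite{MTZ} reconcile two subsets of $[u]$ that differ in $d$ elements using $\cO(d\log u)$ bits. This handles graphs whose vertices have shared names.
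\item For strings, the problem is known as document exchange~\cite{Orl,CPSV}. Irmak et al.~\cite{IMS} gave a polynomial-time protocol with $\cO(d\log\frac{n}{d}\log n)$ bits. Haeupler~\cite{Hae} gave one with the optimal $\cO(d\log\frac{n}{d})$ bits.
\item Mitzenmacher and Morgan~\cite{MM} studied unlabeled graphs. They showed that $\cO(d\log n)$ bits always suffice, with Bob trying all $n^{\cO(d)}$ sets of edits. They gave polynomial-time protocols for random graphs, under conditions on the density and on $d$, and for rooted forests of depth $\sigma$, using $d\sigma\log^{\cO(1)}n$ bits.
\end{itemize}

\paragraph{Motivation.}
These results leave open which other classes of graphs can be reconciled efficiently. The natural candidates are the classes with a polynomial-time isomorphism test, such as graphs of bounded degree~\cite{Luks}. With ports, the test is a plain traversal from every possible root~\cite{Wei}. Even this case is not covered by the known methods. One edit can reorder the whole traversal, so document exchange cannot be applied to it. Local signatures, which identify the vertices of a random graph, are useless when all small neighborhoods look alike. Finally, a recursion on pieces, as for strings and forests, needs small separators, and an expander has none.

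\paragraph{Our Results.}
Our protocols use public randomness and run in polynomial time, with an exponent independent of $d$. They do not need to know $d$. They succeed \emph{with high probability}, meaning probability at least $1-n^{-c}$ for any fixed constant $c$. We prove three results:

\begin{enumerate}
\item Connected graphs with ports can be reconciled using $\cO(d\log^3 n)$ bits (Theorem~\ref{thm:main}), while $\Omega(d\log\frac{n}{d})$ bits are necessary. No assumption is made on separators, symmetry or diameter. The result covers embedded graphs of any genus (Corollary~\ref{cor:maps}) and extends to disconnected graphs (Remark~\ref{rem:disconnected}).
\item Rooted structures whose pointers cannot be followed backwards can be reconciled using $\cO(d^2\log^6 n)$ bits (Theorem~\ref{thm:directed}). This covers deterministic automata over a fixed alphabet in which every state is reachable.
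\item Graphs of maximum degree five without ports cannot be reconciled in polynomial time using $(d\log n)^{\cO(1)}$ bits, under the low-noise Learning Parity with Noise (LPN) assumption (Theorem~\ref{thm:hard}). This holds for any number of rounds.
\end{enumerate}

We are not aware of an earlier polynomial-time protocol with $(d\log n)^{\cO(1)}$ bits in either of the first two settings. Our protocols are interactive, and they may use as many rounds as bits. We do not obtain a one-message protocol, and we do not know whether the factor $d^2$ in the second result is necessary.

Section~\ref{sec:prel} fixes the model and reduces reconciliation to online prediction. Sections~\ref{sec:main} and~\ref{sec:directed} give the two predictors. Section~\ref{sec:hard} proves the lower bound.

\section{Preliminaries}\label{sec:prel}

Logarithms are binary. We assume that $n\geq 2$ and $d\geq 1$, and we set $L=\lceil\log n\rceil$.

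\paragraph{Structures.}
Fix a set of $p=\cO(1)$ ports. A \emph{structure} $G$ has a set $V(G)$ of at most $n$ nodes. Each node $v$ has a \emph{label} of $\cO(\log n)$ bits and, for each port $a$, a \emph{pointer} $v\cdot a\in V(G)\cup\{\bot\}$. Labels represent data, and they may all be equal. The labels and pointers are the \emph{entries} of $G$. For a word $w$ of ports, $v\cdot w$ is obtained by following the pointers in turn, where $\bot\cdot a=\bot$. Isomorphisms preserve all entries.

A structure is \emph{reversible} if, for a fixed involution $a\mapsto\bar a$ on the ports, $v\cdot a=u$ holds exactly when $u\cdot\bar a=v$, for all nodes $u,v$. A pointer between nodes and its opposite then form a \emph{link}. A bounded-degree graph with ports is a reversible structure: the pointer along an edge is named by the pair of port numbers at its two ends.

\begin{definition}
Let $\varphi:V(G)\to V(H)$ be injective, and set $\varphi(\bot)=\bot$. The label of $v$ is \emph{good} if it equals the label of $\varphi(v)$. The pointer $v\cdot a$ is \emph{good} if $\varphi(v\cdot a)=\varphi(v)\cdot a$. All other entries of $G$ are \emph{bad}. We say that $G$ is \emph{$d$-close} to $H$ if some $\varphi$ has at most $d$ bad entries.
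\end{definition}

This definition allows node deletions. It also allows insertions, because Bob can pad $H$ with isolated nodes, at most doubling $n$. We fix one such $\varphi$ for the analysis. If $G$ and $H$ are reversible, then opposite pointers are both good or both bad, and we call the link good or bad accordingly.

A list with $d$ labels equal to $1$ and all others equal to $0$ is $d$-close to the all-zero list. There are $\binom{n}{d}$ such lists, so any protocol needs $\Omega(d\log\frac nd)$ bits.

\paragraph{Descriptions.}
Suppose that every node of $G$ is reachable from a root. We traverse $G$ breadth-first, taking the ports in a fixed order, and number the nodes as they are discovered. The \emph{description} of $G$ lists, for each node in turn, its label and then its pointers. A pointer is written as $\bot$, as the number of an already discovered node, or as the symbol \New. The description has at most $(p+1)n$ symbols and determines $G$ up to isomorphism. The pointers written as \New\ form the \emph{discovery tree} $T$.

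\paragraph{From Prediction to Communication.}
A \emph{predictor} is a deterministic polynomial-time algorithm that knows $H$ and reads the description of $G$. It guesses each symbol before reading it. A wrong guess is a \emph{mistake}. We use the following result on noisy binary search.

\begin{lemma}[\cite{FRPU}; see also \cite{BBCR}]\label{lem:first}
Two parties holding $N$-bit strings can find the first position at which the strings differ, or learn that they are equal, with error probability $\delta$, using public randomness, polynomial time and $\cO(\log(N/\delta))$ bits.
\end{lemma}

The next lemma repeatedly corrects the first difference, as in the protocol compression of Barak et al.~\cite{BBCR}.

\begin{lemma}\label{lem:reduction}
Every predictor yields a polynomial-time protocol with the following property. If the predictor makes $M$ mistakes on the description of $G$, then, with high probability, Bob learns this description and $\cO((M+1)\log n)$ bits are exchanged.
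\end{lemma}
\begin{proof}
Alice sends the length of the description. Bob keeps a confirmed prefix, which is initially empty. He extends it to full length by feeding the predictor its own guesses. If these stop making sense as a description, he fills the remaining positions arbitrarily. The parties apply Lemma~\ref{lem:first} to this sequence and the true description. If the two are equal, they stop. Otherwise the first differing symbol is exactly the next mistake of the predictor on the true description. Alice sends this symbol, Bob confirms the prefix that ends with it, and they repeat. There are $M+1=\cO(n)$ iterations, so $\delta=n^{-\cO(1)}$ suffices.
\end{proof}

\section{Main Protocol}\label{sec:main}

\paragraph{Overview.}
In this section, $G$ and $H$ are reversible and $G$ is connected. Alice picks any root. If Bob knew $\varphi(c)$ for a node $c$, he could locate other nodes in $H$ by following known paths from $c$, and then read their entries from $H$. This fails when the path contains a bad link. Bob cannot recognize such a link when it is revealed, since he may correctly guess \New\ although the link leads to an unexpected place. He also cannot ask Alice about a long path of $H$ without spending many bits.

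Our predictor never decides which links are bad. It gives every known link a \emph{length} and relies only on short paths. Each mistake slightly lengthens the paths that were used, so a bad link can mislead the predictor only a few times. The predictor learns $\varphi(c)$ for a small set of \emph{centers} $c$ by the weighted majority rule of Littlestone and Warmuth~\cite{LW}. Longer links force more centers, and more centers cause more mistakes. We choose the growth rate of the lengths so that this feedback converges. The multiplicative update of lengths is borrowed from flow and online cut algorithms~\cite{GK,AAABN}.

\subsection{Predicting the Next Entry}

The \emph{known graph} consists of the nodes and links revealed so far. A link has length $1/(pn)$ when it is revealed, and $\dist$ denotes distance in the known graph under the current lengths. Each center $c$ has a \emph{weight} $q_c(h)$ for every $h\in V(H)$, initially $1$. We set $\eta=1/(36L)$.

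If the next entry is a pointer whose opposite has been revealed, its value is known and we guess it. Otherwise, let $v$ be the node to which the entry belongs. We choose a center $c$ with $\dist(c,v)\leq 1$. If there is none, $v$ becomes a center and $c=v$. For every known node $u$ with $\dist(c,u)\leq 2$, we fix a shortest path $P_u$ from $c$ to $u$, and let $w_u$ be its word of ports.

We now define the \emph{testable} answers and the nodes $h\in V(H)$ that \emph{support} them. A node $h$ with $h\cdot w_v=\bot$ supports nothing. For the other nodes:
\begin{itemize}
\item If the entry is the label of $v$, then every label is testable, and $h$ supports the label of $h\cdot w_v$.
\item If the entry is $v\cdot a$, then $\bot$ is testable, and $h$ supports it if $h\cdot w_va=\bot$. Every known node $u$ with $\dist(c,u)\leq 2$ is also testable, and $h$ supports it if $h\cdot w_va=h\cdot w_u\neq\bot$.
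\end{itemize}
The \emph{witness} of a testable node $u$ is the set of links in $P_v\cup P_u$. The witness of any other testable answer is the set of links in $P_v$. Thus a witness has total length at most $3$. A testable answer is \emph{popular} if its supporters hold more than half of $\sum_h q_c(h)$. Algorithm~\ref{alg:main} gives the rest of the step.

\begin{algorithm}[H]
\caption{\textsc{Predict}}\label{alg:main}
\textbf{Input:} the next entry, its center $c$, and its testable answers
\begin{algorithmic}[1]
\State Guess a popular answer $g$ if there is one, and $g=\New$ otherwise
\State Read the true symbol $t$
\If{$g\neq t$}
  \If{$g\neq\New$}
    \State Halve $q_c(h)$ for every $h$ that supports $g$
    \State Multiply the length of every link in the witness of $g$ by $1+\eta$
  \ElsIf{$t$ is testable}
    \State Halve $q_c(h)$ for every $h$ that does not support $t$
    \State Multiply the length of every link in the witness of $t$ by $1+\eta$
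  \EndIf
\EndIf
\State Record $t$ in the known graph
\end{algorithmic}
\end{algorithm}

We call a mistake handled in Lines 4--9 a \emph{voting mistake} of $c$. In any other mistake, $t$ is a known node with $\dist(c,t)>2$, and hence $\dist(v,t)>1$. We call the link revealed by such a mistake a \emph{shortcut}. All lengths and weights are rationals with polynomially many bits, so the predictor runs in polynomial time.

\subsection{A Working Example}

Let $H$ be a doubly linked list $h_1,h_2,h_3,h_4$ with labels \texttt{xyxz}, and let $G$ be the list $1,2,3,4$ with labels \texttt{xzxy}. Take $\varphi=(h_3,h_4,h_1,h_2)$. The link between nodes $2$ and $3$ is bad, and so are the two null pointers of $G$. Table~\ref{tab:example} shows the first steps, in which node $1$ is the only center.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|l|l|}
\hline
Entry & Guess & Truth & Weights afterwards & Links lengthened\\
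\hline
label of $1$ & \New & \texttt{x} & $(1,\,1/2,\,1,\,1/2)$ & none\\
$1\cdot\textsf{prev}$ & \New & $\bot$ & $(1,\,1/4,\,1/2,\,1/4)$ & none\\
$1\cdot\textsf{next}$ & \New & \New & unchanged & none\\
label of $2$ & \New & \texttt{z} & $(1/2,\,1/8,\,1/2,\,1/8)$ & $\{1,2\}$\\
$2\cdot\textsf{next}$ & \New & \New & unchanged & none\\
label of $3$ & \New & \texttt{x} & $(1/2,\,1/16,\,1/4,\,1/16)$ & $\{1,2\},\{2,3\}$\\
\hline
\end{tabular}
\caption{The first calls of \textsc{Predict}.}\label{tab:example}
\end{table}

The correct image $h_3$ of the center loses weight twice. In the second row, the entry itself is bad. In the last row, the witness contains the bad link, which was revealed without a mistake one row earlier. We show below that these are the only two ways in which the correct image can lose weight.

\subsection{Analysis}

We bound the voting mistakes (Lemma~\ref{lem:voting}) and the shortcuts (Lemma~\ref{lem:shortcuts}) by $\cO(d\log^2 n)$ each. Together with Lemma~\ref{lem:reduction}, this proves the following theorem.

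\begin{theorem}\label{thm:main}
Let $G$ and $H$ be reversible structures with at most $n$ nodes, where $G$ is connected and $d$-close to $H$. With high probability, Bob recovers $G$ up to isomorphism in polynomial time using $\cO(d\log^3 n)$ bits of communication.
\end{theorem}

Let $M$ be the number of voting mistakes, and let $W$ be the total length of all links at the end. There are at most $pn$ links, and a voting mistake adds at most $3\eta$ to the total length. Hence
\begin{equation}\label{eq:W}
W\leq 1+3\eta M.
\end{equation}
A voting mistake of $c$ is \emph{misleading} if it halves $q_c(\varphi(c))$.

\begin{lemma}\label{lem:misleading}
There are $\cO(d\log^2 n)$ misleading mistakes.
\end{lemma}
\begin{proof}
Consider a voting mistake of $c$, and let $z\in\{g,t\}$ be the answer whose witness is lengthened. Suppose that the entry is good and that all links of this witness are good. Then $\varphi(c)\cdot w_v=\varphi(v)$. If $z$ is a node, then also $\varphi(c)\cdot w_z=\varphi(z)$. As the entry is good and $\varphi$ is injective, $\varphi(c)$ supports $z$ if and only if $z=t$. Its weight is therefore not halved in Line 5 or in Line 8.

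Thus every misleading mistake occurs at a bad entry or lengthens a bad link. The first kind occurs at most $d$ times. A link in a witness has length at most $2$, so each link is lengthened at most $1+\log_{1+\eta}(2pn)=\cO(\log^2 n)$ times. There are at most $d$ bad links.
\end{proof}

The remaining lemmas use the following observation. The path in $T$ between two discovered nodes is part of the known graph, and lengths never decrease. At any time, therefore, their distance is at most their distance in $T$ under the final lengths. We fix an Euler tour of $T$, which has final length at most $2W$, and place every node at its first visit. The distance between two discovered nodes never exceeds the difference of their positions.

\begin{lemma}\label{lem:voting}
We have $M=\cO(d\log^2 n)$ and $W=\cO(d\log n)$.
\end{lemma}
\begin{proof}
When a center is created, its distance from every earlier center exceeds $1$. The positions of any two centers thus differ by more than $1$, and there are at most $2W+1$ centers.

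Suppose that center $c$ makes $M_c$ voting mistakes, of which $E_c$ are misleading. Each of the $M_c$ mistakes halves weights that make up at least half of $\sum_h q_c(h)$. In Line 5 this holds because $g$ is popular, and in Line 8 because $t$ is not. At the end we therefore have
\[
2^{-E_c}=q_c(\varphi(c))\leq\sum_h q_c(h)\leq n\,(3/4)^{M_c},
\]
which gives $M_c\leq 3(L+E_c)$. Let $E=\sum_c E_c$. Summing over the centers and using~\eqref{eq:W}, we get
\[
M\leq 3L(2W+1)+3E\leq 9L+18L\eta M+3E=9L+M/2+3E.
\]
Hence $M\leq 18L+6E$. Lemma~\ref{lem:misleading} now bounds $M$, and~\eqref{eq:W} bounds $W$.
\end{proof}

We count the shortcuts by a girth argument, as in the analysis of greedy spanners and of online Steiner forests~\cite{ADDJS,AAB}.

\begin{lemma}\label{lem:shortcuts}
There are $\cO(d\log^2 n)$ shortcuts.
\end{lemma}
\begin{proof}
Set $k=2L+2$ and $\tau=1/(2k)$. At most $W/\tau$ shortcuts have final length greater than $\tau$. Call the others \emph{light}. Cut the Euler tour into intervals of length $\tau$, and group the nodes by the interval that contains their position. There are $N\leq\min\{n,\,2W/\tau+1\}$ nonempty groups. Let $Q$ be the multigraph on these groups that has one edge for every light shortcut.

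We claim that $Q$ has no cycle with at most $k$ edges, where loops and parallel pairs count as cycles. Suppose that it has one, and let $\{v,t\}$ be the shortcut of this cycle that was revealed last. Just before that moment, the other shortcuts of the cycle were known, and all their endpoints, as well as $v$ and $t$, had been discovered. We can go from $v$ to $t$ along at most $k-1$ light shortcuts, moving at most $k$ times between two nodes of one group. Each such step has length at most $\tau$. Hence $\dist(v,t)\leq(2k-1)\tau<1$ at that moment, which contradicts the definition of a shortcut.

A multigraph with $N$ vertices and more than $2N$ edges has a subgraph of minimum degree at least three. A breadth-first search in this subgraph finds a cycle with at most $2\log N+2\leq k$ edges. So $Q$ has at most $2N$ edges. The number of shortcuts is thus at most $5W/\tau+2$, which is $\cO(d\log^2 n)$ by Lemma~\ref{lem:voting}.
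\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

A \emph{map} is a connected graph cellularly embedded in a closed surface. A map with $n$ edges is determined by its $4n$ flags and three involutions on them, which form a connected reversible structure. Inserting, deleting, contracting or flipping an edge, or splitting a vertex, changes $\cO(1)$ flags and pointers.

\begin{corollary}\label{cor:maps}
Two unlabeled maps of any genus, with at most $n$ edges and differing by $d$ such operations, can be reconciled with high probability in polynomial time using $\cO(d\log^3 n)$ bits.
\end{corollary}

\begin{remark}\label{rem:disconnected}
Theorem~\ref{thm:main} also holds for disconnected $G$ when $|V(G)|=|V(H)|$. A component of $G$ with no bad entry is mapped by $\varphi$ onto a component of $H$. Every other component of $H$ contains the image of a node with a bad entry. Hence at most $d$ components on either side are unmatched.

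Each party represents a component by a Karp--Rabin fingerprint~\cite{KR} of its least description over all roots, numbers the equal copies, and sorts the resulting pairs. Bob predicts Alice's next pair to be the successor of her previous pair in his own list. At a mistake, the smaller of the guess and the true pair lies in only one list, and it is different for different mistakes. There are thus $\cO(d)$ mistakes, and Bob learns Alice's list as in Lemma~\ref{lem:reduction}. He requests the at most $d$ components that he lacks. These are isomorphic to distinct components with $d_1,d_2,\ldots\geq 1$ bad entries, where $\sum_i d_i\leq d$. Applying Theorem~\ref{thm:main} to each of them costs $\cO(d\log^3 n)$ bits in total.
\end{remark}

\section{A Simple Protocol for One-Way Pointers}\label{sec:directed}

Without reversibility, the two ends of a pointer need not be reachable from a common center along good pointers. We therefore learn the images of two centers at a time.

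\paragraph{Main Idea.}
We cut the discovery tree into regions and keep a set of candidate images for every pair of regions. A mistake halves one such set. When a set becomes empty, we split its two regions. Regions keep growing, so halving their sizes would not measure progress. Instead, a split halves the \emph{rank} of every node, that is, its position in discovery order within its region.

\paragraph{Description.}
The discovered nodes are partitioned into subtrees of $T$, called \emph{regions}. Initially the root forms one region, and a newly discovered node joins the region of its parent. Let $c_R$ be the top node of region $R$. For $u\in R$, let $w_u$ be the word of the tree path from $c_R$ to $u$. Every ordered pair of regions, equal or not, has a set $C(R,R')$, initially $V(H)^2$.

Consider the next entry, which belongs to a node $v\in R$. Every answer other than \New\ is assigned to one set. A discovered node $u\in R'$, as an answer for $v\cdot a$, is assigned to $C(R,R')$. A pair $(h,h')$ supports it if $h\cdot w_va=h'\cdot w_u\neq\bot$. A label, or the answer $\bot$, is assigned to $C(R,R)$. A pair $(h,h')$ supports it if $h$ does so in the sense of Section~\ref{sec:main}.

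We guess an answer that is supported by more than half of its set, and \New\ if there is none. After a wrong guess other than \New, we remove the supporters of the guess from its set. After a wrong guess \New, we remove the non-supporters of the true answer from its set.

If $C(R,R')$ becomes empty, we \emph{split} $R$ and $R'$. A region $R$ is split as follows. For $i=1,\ldots,\lceil\log|R|\rceil$, let $R_i$ consist of the first $\min\{2^i,|R|\}$ nodes of $R$ in discovery order. It is a subtree, since parents are discovered before their children. Choose at most three nodes of $R_i$ whose removal leaves parts with at most $|R_i|/4$ nodes.\footnote{Repeatedly choose a deepest node whose remaining subtree has more than $|R_i|/4$ nodes, and discard that subtree.} Cut all tree pointers at the chosen nodes, for all $i$. As $p=\cO(1)$, this divides $R$ into $\cO(\log n)$ subtrees. All of them count as new regions, even if nothing was cut, and all sets that involve them start as $V(H)^2$.

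\begin{theorem}\label{thm:directed}
Let $G$ and $H$ be structures with at most $n$ nodes, where every node of $G$ is reachable from a root and $G$ is $d$-close to $H$. With high probability, Bob recovers $G$ and its root up to isomorphism in polynomial time using $\cO(d^2\log^6 n)$ bits of communication.
\end{theorem}

\paragraph{Number of Splits.}
We first bound how often a set can become empty.

\begin{lemma}\label{lem:splits}
A set becomes empty at most $d(L+1)$ times in total.
\end{lemma}
\begin{proof}
Suppose that $C(R,R')$ becomes empty. Then the pair $(\varphi(c_R),\varphi(c_{R'}))$ was removed from it at some mistake. If the entry of that mistake is good and all tree pointers inside $R$ and $R'$ are good, then this pair supports an answer assigned to the set exactly when the answer is true. In that case it is not removed. So either the entry is bad, or one of the two regions contains both ends of a bad tree pointer. A mistake affects only one set, so the first case accounts for at most $d$ empty sets.

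In the second case, let $u$ be the lower end of the bad pointer, say in $R$. Its rank $r$ is at least $2$. Choose $i$ with $2^{i-1}<r\leq 2^i$. Then $u$ and all earlier nodes of $R$ lie in $R_i$. After the split, the region of $u$ contains at most $\max\{1,2^{i-2}\}\leq r/2$ nodes of $R_i$, so the rank of $u$ is at least halved. Ranks never increase, because nodes that join a region come last in discovery order. Each bad tree pointer therefore accounts for at most $L$ empty sets.
\end{proof}

\paragraph{Communication Complexity.}
By Lemma~\ref{lem:splits}, $\cO(d\log^2 n)$ regions are ever created, and hence $\cO(d^2\log^4 n)$ sets. Every mistake removes at least half of a nonempty set, so a set is affected by at most $2L+1$ mistakes. The predictor thus makes $\cO(d^2\log^5 n)$ mistakes. It runs in polynomial time, and Theorem~\ref{thm:directed} follows from Lemma~\ref{lem:reduction}.

\section{A Lower Bound without Ports}\label{sec:hard}

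We now consider ordinary undirected graphs, with edge insertions and deletions as edits.

\paragraph{Assumption.}
Fix $\gamma\in(0,1)$. Let $A\in\F^{m\times 2m}$ and $u\in\F^m$ be uniformly random. Let $e\in\F^{2m}$ have independent coordinates, each equal to $1$ with probability $m^{\gamma-1}$. The assumption $\mathrm{LPN}_\gamma$ states that no randomized polynomial-time algorithm distinguishes $(A,Ae)$ from $(A,u)$ with constant advantage. This is the dual form of LPN with a linear number of samples. The case $\gamma=1/2$ is the noise regime of Alekhnovich's cryptosystem~\cite{Ale}. For every fixed $\gamma>0$, the best known attacks take time exponential in $m^{\gamma}$.

\paragraph{Main Idea.}
We build a graph from a vector $b$ such that flipping one bit of $b$ costs four edits, while the isomorphism type of the graph depends only on $Ab$. A short protocol would then compress $Ae$, but pseudorandom strings cannot be compressed efficiently~\cite{Yao}. The graph uses the parity gadget of Cai, F\"urer and Immerman~\cite{CFI}. O'Donnell et al.~\cite{OWWZ} used the same gadget, with noisy linear equations, to show that near-isomorphisms are hard to find. That result does not apply here, since a reconciliation protocol need not find one.

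\begin{theorem}\label{thm:hard}
Assume $\mathrm{LPN}_\gamma$, and let $0<\alpha<1/\gamma$. No randomized polynomial-time protocol reconciles all graphs of maximum degree five with probability at least $2/3$ using $d^{\alpha}\log^{\cO(1)}n$ bits, even if $d$ is known. If $\mathrm{LPN}_\gamma$ holds for every $\gamma\in(0,1)$, then no such protocol uses $(d\log n)^{\cO(1)}$ bits.
\end{theorem}

We first give the construction.

\begin{lemma}\label{lem:gadget}
Given $A\in\F^{m\times 2m}$ and $b\in\F^{2m}$, one can build in polynomial time a graph $\Gamma(A,b)$ of maximum degree five with $\cO(m^2\log m)$ vertices such that:
\begin{enumerate}
\item flipping one coordinate of $b$ amounts to four edits; and
\item $\Gamma(A,b)$ and $\Gamma(A,b')$ are isomorphic if and only if $Ab=Ab'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a colored graph. A \emph{pair} $X$ consists of two vertices $X^0$ and $X^1$. To \emph{join $X$ to $Y$ with twist $\beta\in\F$} is to add the edges $X^xY^{x+\beta}$ for $x\in\F$. A \emph{parity gadget} on pairs $X,Y,Z$ has one new vertex for each $(x,y,z)\in\F^3$ with $x+y+z=0$, adjacent to $X^x$, $Y^y$ and $Z^z$.

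For each column $j$, take pairs $X_{0,j},\ldots,X_{m,j}$. Join $X_{0,j}$ to $X_{1,j}$ with twist $b_j$, and join the other consecutive pairs with twist $0$. For each row $i$, take pairs $Y_{i,0},\ldots,Y_{i,2m}$. If $A_{i,j}=0$, join $Y_{i,j-1}$ to $Y_{i,j}$ with twist $0$. If $A_{i,j}=1$, put a parity gadget on $Y_{i,j-1}$, $Y_{i,j}$ and $X_{i,j}$. Call the pairs $X_{0,j}$, $Y_{i,0}$ and $Y_{i,2m}$ \emph{rigid}. Give a color of its own to each vertex of a rigid pair, to each other pair, and to each gadget. The maximum degree is four, and the first claim holds.

A color-preserving isomorphism from the graph of $b$ to the graph of $b'$ assigns a bit to every pair, which tells whether its two vertices are swapped. An assignment of bits comes from an isomorphism exactly when three conditions hold: rigid pairs get $0$; the bits of two joined pairs differ by the difference of the twists; and the three bits at every gadget sum to $0$. These conditions force the bit of $X_{i,j}$ to be $b_j+b'_j$ for $i\geq 1$. They then force the bit of $Y_{i,j}$ to be $\sum_{l\leq j}A_{i,l}(b_l+b'_l)$. Since every $Y_{i,2m}$ is rigid, they can all be met if and only if $A(b+b')=0$.

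It remains to remove the colors. Write each color as a string of $k=\cO(\log m)$ bits. Attach to every vertex a path of $k$ new vertices. Place the $l$-th vertex of this path in a private clique of size three or four, according to the $l$-th bit of the color. The colored graph has no triangle, so the added vertices are exactly those that lie in triangles. Every isomorphism therefore preserves the original vertices and their colors. Conversely, every color-preserving isomorphism extends to the added vertices. The maximum degree is now five.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that such a protocol exists, and set $d=\lceil 16m^{\gamma}\rceil$. Since $\alpha\gamma<1$, its communication bound on the graphs of Lemma~\ref{lem:gadget} is at most $m/2$ for large $m$.

We build a distinguisher. Given $(A,s)$, it finds some $b$ with $Ab=s$ by Gaussian elimination, and rejects if there is none. It simulates the protocol with $\Gamma(A,b)$ for Alice and $\Gamma(A,0)$ for Bob. It rejects if the protocol exceeds its time bound or uses more than $m/2$ bits. Otherwise it accepts exactly when Bob's output is isomorphic to $\Gamma(A,b)$. This can be tested in polynomial time because the degree is bounded~\cite{Luks}.

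\begin{description}
\item[Case (a): $s=Ae$.] With probability $1-o(1)$, the vector $e$ has at most $4m^{\gamma}$ ones. Alice's graph is isomorphic to $\Gamma(A,e)$, which is then within $d$ edits of Bob's graph. The distinguisher accepts with probability at least $2/3-o(1)$.
\item[Case (b): $s$ is uniform.] Fix $A$ and all coins of the protocol. Bob's output is a function of the transcript, and there are fewer than $2^{m/2+1}$ transcripts. By Lemma~\ref{lem:gadget}, each output leads to acceptance for at most one value of $s$. The distinguisher accepts with probability at most $2^{1-m/2}$.
\end{description}

This contradicts $\mathrm{LPN}_\gamma$. For the last claim of the theorem, choose $\gamma$ smaller than the reciprocal of the exponent of $d$.
\end{proof}

\end{document}
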